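\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Znr}{\widehat{\ZZ}_p^{\mathrm{nr}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\DdR}{\DD_{\mathrm{dR}}}
\newcommand{\Dpst}{\DD_{\mathrm{pst}}}
\newcommand{\Drig}{\DD_{\mathrm{rig}}}
\newcommand{\Bcris}{\BB_{\mathrm{cris}}}
\newcommand{\BdR}{\BB_{\mathrm{dR}}}
\newcommand{\htimes}{\mathbin{\widehat\otimes}}
\newcommand{\wedged}{\textstyle\bigwedge^d}
\DeclareMathOperator{\Det}{Det}
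\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\pr}{pr}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{A short construction of local epsilon isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Loeffler, Venjakob and Zerbes that the local $\eps$-isomorphism conjecture of Fukaya and Kato holds for abelian twists of a lattice in a crystalline representation of $G_{\Qp}$. The isomorphism is written down directly over the integral Iwasawa algebra, and one calculation evaluates it at all generic characters. The remaining characters follow by continuity, because the de Rham $\eps$-isomorphism is analytic in unramified twists. Neither Perrin-Riou's reciprocity law nor the rank one case of the conjecture is used.
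\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aims}

This paper gives a new proof of the case of the local $\eps$-isomorphism conjecture \cite[Conjecture 3.4.3]{FK} that was settled by Loeffler, Venjakob and Zerbes \cite{LVZ}. For a family $M$ of $p$-adic representations of $G_{\Qp}$, the conjecture predicts an isomorphism from the inverse determinant of $R\Gamma(\Qp,M)$ to the determinant of $M$. At each de Rham member of the family it should specialize to an explicit isomorphism, built from the Bloch--Kato exponential and the $\eps$-factor. The theorem of \cite{LVZ} says that this is so, for odd $p$, when $M$ is the twist of a lattice $T$ in a crystalline representation $V$ by a family of representations of $\Gal(\Qp^{\mathrm{ab}}/\Qp)$. We prove all of it: the coefficients are integral, every de Rham character is allowed, and nothing is assumed about Hodge--Tate weights or Frobenius eigenvalues. Theorem \ref{thm:main} treats the universal family, and Theorem \ref{thm:general} the others.

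The proof in \cite{LVZ}, like the earlier work of Benois and Berger \cite{BB} on the cyclotomic tower, depends on Perrin-Riou's reciprocity law. It takes the determinant of the two-variable regulator of \cite{LZ}, descends it through a tower of rings, and evaluates it on three classes of characters; the last class requires the rank one theorem of Kato and Venjakob \cite{Ven}. Bellovin and Venjakob \cite{BV} extend the result to crystalline families by reduction to \cite{LVZ}. A second route is Nakamura's theorem for trianguline $(\vp,\Gamma)$-modules \cite{Nak17a}. It rests on the cohomology of families over the Robba ring and on separate calculations for $\Qp$ and $\Qp(1)$, and it does not give integrality.

Two observations let us dispense with these ingredients. The first is that the de Rham $\eps$-isomorphism varies analytically under unramified twists, even where the dimension of the cohomology jumps. We may therefore assume that no Frobenius eigenvalue is a power of $p$, and no exceptional case is left. The second is that the isomorphism has a closed formula. If $n_1,\dots,n_d$ are the Hodge--Tate weights of $V$ and $v_1,\dots,v_d$ is a basis of $\Dcris(V)$, it is the determinant of $\vp-1$ on the $\psi$-invariants of the $(\vp,\Gamma)$-module, followed by
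\[ \bigwedge_i (1+\pi)^{-1}t^{n_i}v_i\longmapsto \bigwedge_i t^{n_i}v_i . \]
The element on the left does not involve the unramified variable. Its integrality is a question about one function on a disc, and a single exact sequence then gives the result in two variables.

Several ideas are borrowed. That such a determinant should be the $\eps$-isomorphism is the point of view of \cite{PR,BB,LVZ}. Integrality is read off from a Wach module in \cite{BB}, and is checked at the trivial character in \cite[\S4.3]{LVZ}. Lemmas \ref{lem:free} and \ref{lem:psi} are versions of results of Berger (\cite[Theorem 3.5]{LLZ} and \cite[Appendix A]{Ber03}), which we reprove. Replacing the reciprocity law by a direct computation at the points $\pi=\zeta-1$, as in Lemma \ref{lem:divisor}, is an idea of Nakamura \cite{Nak14}. Lemma \ref{lem:exp} is a variant of arguments of Berger \cite{Ber03} and of Ishida and Nakamura \cite[\S2.2]{IN}. A reduction to a generic case also occurs in \cite{IN}, but we have not found the reduction by unramified deformation in the literature.

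\subsection{Outline of the paper}

Section \ref{sect:prelim} recalls the de Rham $\eps$-isomorphism, proves that it is analytic in unramified twists, and states the three standard theorems on $(\vp,\Gamma)$-modules that we use. In section \ref{sect:construction} we construct the isomorphism over the Iwasawa algebra. In section \ref{sect:evaluation} we evaluate it, first at generic characters and then at the rest. Section \ref{sect:general} passes to general coefficient rings and checks the formal properties required by the conjecture.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

The prime $p$ is odd, and $L$ is a finite extension of $\Qp$ with ring of integers $\cO$. Fix a compatible system $\xi=(\xi_n)_{n\ge0}$ of primitive $p^n$-th roots of unity. Put $\QQ_{p,n}=\Qp(\xi_n)$, $\Gamma_n=\Gal(\Qp(\mu_{p^\infty})/\QQ_{p,n})$ and $\Gamma=\Gamma_0$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$. Let $\gamma$ be a topological generator of $\Gamma$, and $\gamma_1$ the generator of $\Gamma_1$ with $\chi(\gamma_1)=1-p$.

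Let $F_\infty$ be the unramified $\ZZ_p$-extension of a finite unramified extension $F/\Qp$. Put $U=\Gal(F_\infty/\Qp)$, with arithmetic Frobenius $\sigma$, and
\[ G=\Gal(F_\infty(\mu_{p^\infty})/\Qp)=U\times\Gamma,\qquad A=\cO[[U]],\qquad \Lambda=\cO[[G]]. \]
A de Rham character of $G$ has the form $\eta=\lambda\chi^j\eta_0$, with $\lambda$ a character of $U$, $j\in\ZZ$, and $\eta_0$ a character of $\Gamma$ of finite order. Its conductor is the least $n\ge0$ such that $\eta_0(\Gamma_n)=1$. We identify a representation and its twists as vector spaces.

A tilde over a ring denotes its completed tensor product with $\Znr$. By Lang's theorem and successive approximation there is an $\Omega\in\Znr[[U]]^\times$ with $\vp(\Omega)=[\sigma]\Omega$, and we fix one. For $\lambda$ a character of $U$, multiplication by $\lambda(\Omega)$ identifies each of Fontaine's modules for a representation $W$ with that for $W(\lambda^{-1})$. The Frobenius of the latter then becomes $\lambda(\sigma)\vp$.

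Let $\cR$ be the Robba ring over $L$ in the variable $\pi=[\xi]-1$, and $\cR^+$ the subring of functions on the open unit disc, with the usual operators $\vp$, $\psi$ and action of $\Gamma$. Put $t=\log(1+\pi)$, $q=\vp(\pi)/\pi$ and $q_n=\vp^{n-1}(q)$. Let $\cH$ be the algebra of $L$-valued distributions on $\Gamma$, viewed as analytic functions of a character, and put $\nabla=\log(\gamma_1)/\log\chi(\gamma_1)\in\cH$. It acts on $\cR^+$ as $t\,d/dt$. The Amice transform gives a topological isomorphism
\[ \cH\xrightarrow{\ \sim\ }(\cR^+)^{\psi=0},\qquad \mu\mapsto\mu\cdot(1+\pi)^{-1}, \]
which takes the distributions on $\Gamma_1$ onto $(1+\pi)^{-1}\vp(\cR^+)$. By \cite{Laz}, finitely generated submodules of finite free modules over $\cR^+$ or $\cH$ are closed, and $\cR^+/(t/\pi)^k=\prod_{n\ge1}\cR^+/q_n^k$.

\subsection{Determinants}

Over a commutative ring, $\Det$ takes values in graded invertible modules; for semilocal rings this agrees with the determinant of \cite{FK}. The ring $\Lambda$ is a finite product of regular local rings, and the determinant of a finitely generated torsion $\Lambda$-module is the inverse of its characteristic ideal.

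For a representation $M$ of $G_{\Qp}$ over any of the coefficient rings $R$ below, $R\Gamma(\Qp,M)$ is perfect, commutes with base change and satisfies local duality \cite[1.6.5, 1.6.12]{FK}. We put
\[ \Delta(M)=\Det_R R\Gamma(\Qp,M)^{-1}, \]
and write $\eps$-isomorphisms as maps $\widetilde R\otimes\Delta(M)\to\widetilde R\otimes\Det M$.

\subsection{The de Rham epsilon-isomorphism}\label{sect:dR}

We recall the definition from \cite[\S3.3]{FK} for a potentially crystalline $L$-linear representation $W$, the only case we need. Let $k_1,\dots,k_d$ be the Hodge--Tate weights of $W$, and $m(W)$ their sum. Put $t(W)=\DdR(W)/\Fil^0$ and
\[ C_f(W)=\big[\Dcris(W)\xrightarrow{(1-\vp,\,1)}\Dcris(W)\oplus t(W)\big],\qquad C_{/f}(W)=C_f(W^*(1))^*[-2]. \]
These complexes lie in degrees $0,1$ and $1,2$ respectively. For each $k\ge0$ there is an exact sequence of Banach representations \cite[5.3.7]{Fon}
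\begin{equation}\label{eq:fund}
0\to\Qp\to t^{-k}\Bcris^+\xrightarrow{(1-\vp,\,1)}t^{-k}\Bcris^+\oplus\big(t^{-k}\BdR^+/\BdR^+\big)\to0 .
\end{equation}
Tensoring it with $W$ gives a two-term resolution of $W$, whose invariants contain $C_f(W)$ when $k$ is large. This defines the first of two morphisms in the derived category
\[ C_f(W)\xrightarrow{\ \alpha_W\ }R\Gamma(\Qp,W)\xrightarrow{\ \beta_W\ }C_{/f}(W), \]
and the second is the transpose of $\alpha_{W^*(1)}$ under local duality. The theorem that the groups $H^1_f$ are exact annihilators \cite[Proposition 3.8]{BK} says that $\beta_W\alpha_W=0$ and that $\beta_W$ induces an isomorphism $\Cone(\alpha_W)\cong C_{/f}(W)$. Take determinants, and cancel the two copies of $\Dcris$ in each $C_f$ by means of the identity map. As $t(W^*(1))^*=\Fil^0\DdR(W)$, we obtain
\[ \theta(W):\Delta(W)\xrightarrow{\ \sim\ }\Det t(W)\cdot\Det\Fil^0\DdR(W)=\Det\DdR(W). \]

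Let $\Gamma^*(k)$ be $(k-1)!$ for $k>0$ and $(-1)^k/(-k)!$ for $k\le0$, and put $\Gamma_L(W)=\prod_i\Gamma^*(k_i)^{-1}$. Let $\eps(W,\xi)$ be the $\eps$-factor of $\Dpst(W)$. The de Rham $\eps$-isomorphism is
\[ \eps_{L,\xi}(W)=\Gamma_L(W)\,\eps(W,\xi)\,t^{m(W)}\,\theta(W):\ \widetilde L\otimes\Delta(W)\xrightarrow{\ \sim\ }\widetilde L\otimes\Det W, \]
the product being formed in $\BdR\otimes\Det W$.

We need two standard properties of $\eps$-factors \cite[\S3.2.2]{FK}. If $\lambda$ is unramified, then $\eps(W(\lambda^{-1}),\xi)=\lambda(\sigma)^{\mathfrak f}\eps(W,\xi)$, where $\mathfrak f$ is the conductor exponent of $\Dpst(W)$. If $W=V'(\eta_0^{-1})$ with $V'$ crystalline and $\eta_0$ of conductor $n\ge0$, then
\begin{equation}\label{eq:gauss}
\eps(W,\xi)=\tau^d\det(\vp\mid\Dcris(V'))^n,\qquad \tau=\sum_{g\in\Gamma/\Gamma_n}\eta_0(g)\,g(\xi_n).
\end{equation}

Two signs must be fixed. We identify $H^1$ with classes of crossed homomorphisms so that $\alpha_W$, which is the identity on $H^0$, induces the Bloch--Kato exponential on $t(W)$. (This amounts to taking $g\mapsto e-ge$ as the coboundary of a $0$-cochain $e$.) We normalize local duality so that the map $H^1(\Qp,W)\to\Fil^0\DdR(W)$ induced by $\beta_W$ is $-\exp^*$. Here $\exp^*$ is Kato's dual exponential \cite[II.1.4.1]{Kato}: the image of $x$ in $H^1(\Qp,\BdR\otimes W)$ is the class of $g\mapsto\log\chi(g)\exp^*(x)$.

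Call $W$ \emph{non-exceptional} if both determinants in
\[ E(W)=\frac{\det(1-\vp\mid\Dcris(W))}{\det(1-\vp\mid\Dcris(W^*(1)))} \]
are nonzero. Then $C_f(W)\simeq t(W)[-1]$ and $C_{/f}(W)\simeq\Fil^0\DdR(W)[-1]$, so that $\Delta(W)=\Det H^1(\Qp,W)$. Put $r=\dim t(W)$. Call a basis $x_1,\dots,x_d$ of $H^1(\Qp,W)$ \emph{adapted} if $x_1,\dots,x_r$ span $H^1_f$. For such a basis choose $a_i\in\DdR(W)$ with $\exp(a_i)=x_i$ for $i\le r$, and put $a_i=\exp^*(x_i)$ for $i>r$. The definition then reads
\begin{equation}\label{eq:theta}
\theta(W)(x_1\wedge\dots\wedge x_d)=(-1)^{d-r}E(W)\,a_1\wedge\dots\wedge a_d .
\end{equation}
The factor $E(W)$ appears because the copies of $\Dcris$ were cancelled by the identity and not by $1-\vp$.

\begin{remark}
Sign conventions vary in the literature. With ours, \eqref{eq:theta} is the formula of \cite[\S2.5]{LVZ}. The characters to which it applies are dense, so the isomorphism constructed below is the same as theirs, and no other choice of sign at exceptional representations could be interpolated.
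\end{remark}

\subsection{Unramified twists}

Let $B=\cO[[X]][1/p]$ and $\widetilde B=\widetilde\cO[[X]][1/p]$, and let $\nu:U\to B^\times$ be the character with $\nu(\sigma)=1+X$. For $W$ as above put $\WW=B(\nu^{-1})\otimes_LW$. Its fibre at a maximal ideal $X=a$ is $W_a=W(\nu_a^{-1})$, with coefficients in $L(a)$, where $\nu_a(\sigma)=1+a$.

\begin{proposition}\label{prop:analytic}
There is an isomorphism $\widetilde B\otimes\Delta(\WW)\to\widetilde B\otimes\Det\WW$ whose fibre at every maximal ideal $X=a$ of $B$ is $\eps_{L(a),\xi}(W_a)$.
\end{proposition}

\begin{proof}
Put $\Dcris(\WW)=B\,\nu(\Omega)\otimes_L\Dcris(W)$, with Frobenius $(1+X)\vp$. Define $\DdR(\WW)$, $t(\WW)$ and $C_f(\WW)$ in the same way, and likewise for $\WW^*(1)$, using $\nu^{-1}$. These free $B$-modules specialize to the corresponding objects for $W_a$. The factor $\Gamma_L(W_a)\eps(W_a,\xi)t^{m(W_a)}$ is $(1+a)^{\mathfrak f}$ times its value at $a=0$, and $1+X$ and $\nu(\Omega)$ are units in $\widetilde B$. So it is enough to carry out the definition of $\theta$ over $B$, compatibly with specialization.

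For an $L$-Banach representation $E$ with stable unit ball $E^\circ$, let $E_B=E^\circ[[X]][1/p]$, with Galois action twisted by $\nu^{-1}$. Its cochain complex is that of $E^\circ[[X]]$, for the $(p,X)$-adic topology, with $p$ inverted. This complex is an exact functor of $E$, because short exact sequences of $L$-Banach spaces have continuous linear splittings. Let $0\to W\to E^0\to E^1\to0$ be the tensor product of \eqref{eq:fund} with $W$, for $k$ large. Then $R\Gamma(\Qp,\WW)$ is computed by the cochains of $[E^0_B\to E^1_B]$, and $C_f(\WW)$ is a subcomplex of the invariants of $[E^0_B\to E^1_B]$. This defines $\alpha:C_f(\WW)\to R\Gamma(\Qp,\WW)$, and evaluation at $X=a$ shows that its fibres are the $\alpha_{W_a}$. The same construction for $\WW^*(1)$ gives, by duality, a morphism $\beta:R\Gamma(\Qp,\WW)\to C_{/f}(\WW)$ with fibres $\beta_{W_a}$.

The complexes of free modules $C_f(\WW)$ and $C_{/f}(\WW)$ overlap only in degree $1$. Hence $\beta\alpha$ is given by a single matrix over $B$, and there are no homotopies. The matrix vanishes at every maximal ideal, so it is zero. Thus $\beta$ factors through $\Cone(\alpha)$. For degree reasons $\Hom(C_f[1],C_{/f})=0$, both over $B$ and on the fibres. The factorization is therefore unique and commutes with specialization. It is a morphism of perfect complexes which is an isomorphism at every maximal ideal, so it is an isomorphism. Taking determinants and cancelling as in \S\ref{sect:dR} gives the required $\theta(\WW)$.
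\end{proof}

By Weierstrass preparation, an element of $\widetilde B$ vanishing at infinitely many points of the maximal ideal of $\cO$ is zero. So an identity between analytic families of isomorphisms may be checked away from finitely many points. Here is a first application.

\begin{corollary}\label{cor:mult}
The isomorphism $\eps_{L,\xi}(W)$ is multiplicative in short exact sequences of potentially crystalline representations.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:analytic} we may assume that the three representations are non-exceptional. Then $\Dcris$, $\DdR$, $t(-)$, $H^1$ and $H^1_f$ are exact on the sequence, and $\exp$ and $\exp^*$ are functorial, so \eqref{eq:theta} is multiplicative. So are $\Gamma_L(W)$, $\eps(W,\xi)$ and $t^{m(W)}$.
\end{proof}

\subsection{\texorpdfstring{$(\vp,\Gamma)$}{(phi,Gamma)}-modules}

We write $\DD(-)$ for Fontaine's \'etale $(\vp,\Gamma)$-module and $\Drig(-)$ for its analogue over $\cR$. Let $W$ be de Rham. For $z\in\Drig(W)[1/t]$ and $k\gg0$ there is the localization
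\[ \iota_k(z)=\vp^{-k}(z)\in\QQ_{p,k}((t))\otimes\DdR(W), \]
which lies in $\Fil^0$ if $z\in\Drig(W)$ \cite{Ber02}. Let $\Pi$ be the projection of $\QQ_{p,k}((t))\otimes\DdR(W)$ onto $\DdR(W)$ that takes the constant term and averages it over $\Gamma/\Gamma_k$.

\begin{theorem}[{\cite[Chapter I]{Ber03}, \cite[\S\S2.3--2.5]{Nak14}; see also \cite[\S2.2]{IN}}]\label{thm:herr}
The operator $\gamma-1$ is bijective on $\Drig(W)^{\psi=0}$. The group $H^1(\Qp,W)$ consists of the classes $[a,b]$ of pairs in $\Drig(W)$ with $(\vp-1)a=(\gamma-1)b$, modulo the pairs $((\gamma-1)z,(\vp-1)z)$ with $z\in\Drig(W)$. In these terms:
\begin{enumerate}[(a)]
\item $\exp^*[a,b]=\Pi(\iota_ka)/\log\chi(\gamma)$ for $k\gg0$;
\item if $v\in\DdR(W)$ and $z\in\Drig(W)[1/t]$ satisfy $\iota_kz-v\in\Fil^0$ for all $k\gg0$, then $\exp(v)=[(\gamma-1)z,(\vp-1)z]$.
\end{enumerate}
\end{theorem}

The class $[a,b]$ is that of $g\mapsto\frac{g-1}{\gamma-1}a-(g-1)b'$, where $(\vp-1)b'=b$. Statements (a) and (b) are the definitions of $\exp^*$ and $\exp$, read on this cocycle.

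\begin{theorem}[{Fontaine; see \cite[Chapter II]{CC}, \cite[\S3]{Dee}, \cite[\S2.2]{Nak17b}}]\label{thm:fontaine}
Let $M$ be a finitely generated $A$-module with a continuous linear action of $G_{\Qp}$. Let $G_{\Qp}$ act on $A[[\Gamma]]$ through the inverse of its projection to $\Gamma$. Then the cohomology of $A[[\Gamma]]\otimes_AM$ is, $\Lambda$-linearly and functorially in $M$, that of the complex $[\DD(M)\xrightarrow{\psi-1}\DD(M)]$ in degrees $1,2$.

If $M$ is an $\cO$-lattice in a representation $V$, then $\DD(V)^{\psi=1}\subset\Drig(V)$, and specialization at a character $\eta$ of $\Gamma$ is the map
\[ \pr_\eta:\DD(V)^{\psi=1}\to H^1(\Qp,W),\qquad y\mapsto(1-p^{-1})\log\chi(\gamma)\,\big[y,\ (\gamma_W-1)^{-1}(\vp-1)y\big]. \]
Here $W=V(\eta^{-1})$, and $\gamma_W=\eta(\gamma)^{-1}\gamma$ is the action of $\gamma$ on $\Drig(W)=\Drig(V)$.
\end{theorem}

Now let $T$ be a stable $\cO$-lattice in a crystalline representation $V$, with Hodge--Tate weights $n_1,\dots,n_d$ of sum $m$. Then $\Drig(V)[1/t]=\cR[1/t]\otimes\Dcris(V)$ by \cite{Ber02}. On the submodule
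\[ \cD=\cR^+\otimes_L\Dcris(V) \]
the maps $\iota_k$ are defined for all $k\ge0$, by $\iota_k(f\otimes v)=f(\xi_ke^{t/p^k}-1)\otimes\vp^{-k}v$.

\begin{theorem}[{Berger \cite{Ber04}; see also \cite[\S1.2]{BB}}]\label{thm:wach}
Suppose that $1\le n_i\le h$ for all $i$. Then there is a common basis of $\DD(T)$ and $\Drig(V)$ whose $\cO[[\pi]]$-span $N$, the Wach module, is $\Gamma$-stable and has the following properties.
\begin{enumerate}[(a)]
\item $\Gamma$ acts trivially on $N/\pi N$, and $q^h\vp^*N\subset N\subset q\,\vp^*N$, where $\vp^*N$ is the $\cO[[\pi]]$-span of $\vp(N)$.
\item $\cN=\cR^+\otimes N$ is contained in $\cD$, with elementary divisors $(t/\pi)^{n_i}$.
\item If $v_1,\dots,v_d\in\Dcris(V)$ are the values at $\pi=0$ of a basis of $N$, then $t^mv_1\wedge\dots\wedge v_d$ is a basis of $\widetilde\cO\otimes\Det T$.
\end{enumerate}
\end{theorem}

The references treat weights $\le0$, and this form follows from $N(T(1))=\pi^{-1}N(T)(1)$. Part (c) is \cite[Proposition V.1.2]{Ber04}. It concerns only the character $\Det T$, which is an unramified twist of $\chi^m$ and has Wach module $\bigwedge^dN$.

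\section{Construction of the isomorphism}\label{sect:construction}

Let $\TT=\Lambda\otimes_\cO T$, where $G_{\Qp}$ acts on $\Lambda$ through the inverse of its projection to $G$. By Shapiro's lemma, $R\Gamma(\Qp,\TT)$ is the Iwasawa cohomology of $T$ over $F_\infty(\mu_{p^\infty})$. Replacing $T$ by $T(1)$ changes $\TT$ by base change along the automorphism $g\mapsto\chi(g)^{-1}g$ of $\Lambda$, which permutes the de Rham characters. So in this section and the next we may assume that $1\le n_i\le h$ for all $i$.

\subsection{The kernel of \texorpdfstring{$\psi$}{psi}}

Let $\gamma_{-1}\in\Gamma$ be the element of order $2$. It acts trivially on $N/\pi N$, so by averaging we find a basis $e_1,\dots,e_d$ of $N$ which it fixes. Let $v_i$ be the value of $e_i$ at $\pi=0$, and put $P=(\vp^*N)^{\psi=0}$.

\begin{lemma}\label{lem:free}
The module $P$ is free over $\cO[[\Gamma]]$ on the elements $b_i=(1+\pi)^{-1}\vp(e_i)$.
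\end{lemma}

\begin{proof}
The module $P$ is the direct sum of the translates of $(1+\pi)^{-1}\vp(N)$ under the torsion subgroup of $\Gamma$. For $x\in N$ we have
\[ (\gamma_1-1)\big((1+\pi)^{-1}\vp(x)\big)=(1+\pi)^{-1}\vp(Sx),\qquad S=\pi+(1+\pi)(\gamma_1-1). \]
So we must show that $N$ is free over $\cO[[S]]$ on the $e_i$, and it is enough to do this for $\overline N=N/pN$. The element $(\gamma_1-1)e_i$ of $\pi N$ is fixed by $\gamma_{-1}$, which acts by $-1$ on $\pi N/\pi^2N$. It therefore lies in $\pi^2N$. Also $\gamma_1(\pi)\equiv\pi\bmod(p,\pi^3)$. Hence $(\gamma_1-1)\pi^k\overline N\subset\pi^{k+2}\overline N$, and so $S^ke_i\equiv\pi^ke_i\bmod\pi^{k+1}\overline N$ for all $k\ge0$.
\end{proof}

\subsection{A basis of the determinant}

The $\cH$-module $\cD^{\psi=0}$ contains $P$ and is free on the elements $(1+\pi)^{-1}v_i$. In its top exterior power put
\[ \omega=\bigwedge_{i=1}^d(1+\pi)^{-1}t^{n_i}v_i,\qquad \omega_0=\bigwedge_{i=1}^d(1+\pi)^{-1}v_i . \]
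Define $\ell,c,\delta\in\cH$ by
\[ \ell=\prod_{i=1}^d\prod_{k=0}^{n_i-1}(k-\nabla),\qquad c=\prod_{i=1}^d\prod_{k=0}^{n_i-1}\big(\chi(\gamma_1)^k-\gamma_1\big),\qquad b_1\wedge\dots\wedge b_d=\delta\,\omega_0 . \]
All three are distributions on $\Gamma_1$. Since $(1+\pi)^{-1}=e^{-t}$ and $(k-\nabla)(t^ke^{-t})=t^{k+1}e^{-t}$, we have
\begin{equation}\label{eq:omega}
\omega=\ell\,\omega_0 .
\end{equation}
Put $r_k=\#\{i:n_i>k\}$. The function $\ell$ vanishes to order $r_k$ at $\chi^k\eta_0$, for $k\ge0$ and $\eta_0$ of finite order, and nowhere else. The divisor of $c$ is the part of this divisor where $\eta_0$ has conductor at most $1$.

\begin{lemma}\label{lem:divisor}
The characteristic ideal of the $\cO[[\Gamma]]$-module $\vp^*N/N$ is generated by $c$, and $\delta$ has the same divisor as $\ell/c$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:wach}(b),
\[ \cD/\cN=\prod_{n\ge1}Q_n,\qquad Q_n=\cD/(\cN+q_n^h\cD)\cong\bigoplus_i\cR^+/q_n^{n_i}. \]
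The module $t^kQ_n/t^{k+1}Q_n$ is free of rank $r_k$ over $\QQ_{p,n}\otimes L$, and it is a $\Gamma$-equivariant quotient of $t^k\QQ_{p,n}\otimes\Dcris(V)$. By Hilbert's Theorem 90 and the normal basis theorem, it is the twist by $\chi^k$ of $r_k$ copies of the regular representation of $\Gamma/\Gamma_n$. So the characters occurring in $Q_n$ are the $\chi^k\eta_0$ with $k\ge0$ and conductor at most $n$, with multiplicity $r_k$.

The submodule $\vp^*\cN/\cN$ of $\cD/\cN$ is killed by $q^h$. The quotient $\cD/\vp^*\cN$ has elementary divisors $(t/\pi q)^{n_i}$, and hence no $q$-torsion. Thus $\vp^*\cN/\cN=Q_1$. Now $\vp^*N/N$ is killed by $q^h$, so it is finitely generated over $\cO$ and becomes $Q_1$ on inverting $p$. This proves the first assertion.

Both $\cH P$ and $(\vp^*\cN)^{\psi=0}$ are the closure of $P[1/p]$ in $\cD$; for the second, apply the continuous projector $1-\vp\psi$ to the dense submodule $\vp^*N[1/p]$ of $\vp^*\cN$. From $\cD=\vp(\cD)\oplus\cD^{\psi=0}$ and $\vp^*\cN=\vp(\cN)\oplus(\vp^*\cN)^{\psi=0}$ we get
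\[ \cD^{\psi=0}/\cH P=\coker\big(\vp:\cD/\cN\hookrightarrow\cD/\vp^*\cN\big)=\prod_{n\ge1}Q_{n+1}/\vp(Q_n). \]
The order of $\delta$ at a character $\rho$, which we may take to be $L$-valued, is the dimension of this module modulo a high power of $\gamma-\rho(\gamma)$. By the first paragraph it is $r_k$ if $\rho=\chi^k\eta_0$ with $k\ge0$ and conductor at least $2$, and it is zero otherwise.
\end{proof}

In particular $\delta$ is not a zero divisor, so $\bigwedge^dP$ embeds in $\bigwedge^d\cD^{\psi=0}$.

\begin{proposition}\label{prop:omega}
The element $\omega$ is an $\cO[[\Gamma]]$-basis of $c\cdot\bigwedge^dP$.
\end{proposition}

\begin{proof}
By \eqref{eq:omega} we have $c\,b_1\wedge\dots\wedge b_d=f\omega$ with $f=c\delta/\ell$. By Lemma \ref{lem:divisor}, $f$ is an analytic function of $\gamma_1-1$ with no zeros on the open unit disc. Its Newton polygon shows that $f\in f(\mathbf 1)\,\cO[[\Gamma_1]]^\times$, where $\mathbf 1$ is the trivial character.

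The value of $b_i$ at $\pi=0$ is $\vp(v_i)$, and that of $\mu\cdot(1+\pi)^{-1}$ is $\mu(\mathbf 1)$. Hence $\delta(\mathbf 1)=\det(\vp\mid\Dcris(V))$, which lies in $p^{-m}\cO^\times$. Each of the $m$ factors of $c/\ell$ takes at $\mathbf 1$ the value $(\chi(\gamma_1)^k-1)/k$, or $\log\chi(\gamma_1)$ if $k=0$. These lie in $p\ZZ_p^\times$, so $f(\mathbf 1)$ is a unit.
\end{proof}

\subsection{Definition of the epsilon-isomorphism}

We apply Theorem \ref{thm:fontaine} to $M=A\otimes_\cO T$, for which $A[[\Gamma]]\otimes_AM=\TT$. Multiplication by $\Omega$ identifies $A\htimes\DD(T)$ with $\DD(M)$, whose operators become $\vp_A=[\sigma]\vp$ and $\psi_A=[\sigma]^{-1}\psi$. Put $N_A=A\htimes N$ and $P_A=A\htimes P=\Lambda\otimes_{\cO[[\Gamma]]}P$.

\begin{lemma}\label{lem:psi}
The complex $[N_A\xrightarrow{\psi_A-1}N_A]$, in degrees $1,2$, has cohomology $H^*(\Qp,\TT)$. Similarly $\DD(T)^{\psi=1}\subset N$.
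\end{lemma}

\begin{proof}
As $N\subset\vp^*N$, the module $N$ is stable under $\psi$. Modulo $p$ we have $\vp(\pi)=\pi^p$ and $\overline N\subset\pi^{p-1}\vp^*\overline N$, so $\psi(\pi^{-k}\overline N)\subset\pi^{-\lfloor k/p\rfloor}\overline N$. Hence $\psi$ is locally nilpotent on $(\DD(T)/N)\otimes\ZZ/p$. It follows that $\psi_A$ is locally nilpotent on $(A/I)\otimes(\DD(T)/N)$ for each open ideal $I$. In the limit, $\psi_A-1$ is bijective on $(A\htimes\DD(T))/N_A$, and $\psi-1$ is bijective on $\DD(T)/N$.
\end{proof}

\begin{proposition}\label{prop:basis}
The map $\vp_A-1:H^1(\Qp,\TT)\to P_A$ has torsion kernel and cokernel, and $H^2(\Qp,\TT)$ is torsion. The resulting isomorphism of determinants over the total ring of fractions of $\Lambda$ takes $\Delta(\TT)$ onto $\Lambda\omega$.
\end{proposition}

\begin{proof}
The map $1-\psi_A$ is the composite
\[ N_A\xrightarrow{\ \vp_A-1\ }\vp^*N_A\xrightarrow{\ \psi_A\ }N_A, \]
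and the second arrow is surjective with kernel $P_A$. If $K$ and $C$ are the kernel and cokernel of the first arrow, we obtain an exact sequence
\begin{equation}\label{eq:index}
0\to K\to H^1(\Qp,\TT)\xrightarrow{\ \vp_A-1\ }P_A\to C\to H^2(\Qp,\TT)\to0 .
\end{equation}
By Theorem \ref{thm:wach}(a), $\pi^hN$ is stable under $\vp$. So $N'=\pi^{h+1}N_A$ satisfies $\vp_A^k(N')\subset q_1\cdots q_kN'\subset(p,\pi)^kN'$, and $\vp_A-1$ is bijective on $N'$. Thus $K$ and $C$ are the kernel and cokernel of a map $N_A/N'\to\vp^*N_A/N'$. Both of these modules are finitely generated over $A$, hence torsion over $\Lambda$. By Lemma \ref{lem:divisor},
\[ \Char(C)\Char(K)^{-1}=\Char(\vp^*N_A/N_A)=c\Lambda . \]
Now \eqref{eq:index} shows that the image of $\Delta(\TT)$ is $c\cdot\bigwedge^dP_A$, and this is $\Lambda\omega$ by Proposition \ref{prop:omega}.
\end{proof}

\begin{definition}\label{def:eps}
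Let $\mathbf z$ be the basis of $\Delta(\TT)$ which maps to $\omega$, and let $w=t^mv_1\wedge\dots\wedge v_d$. We define
\[ \eps_{\Lambda,\xi}(T):\widetilde\Lambda\otimes\Delta(\TT)\to\widetilde\Lambda\otimes\Det\TT,\qquad \mathbf z\mapsto\Omega^d\,w . \]
\end{definition}

This is an isomorphism, by Theorem \ref{thm:wach}(c). The construction commutes with finite extensions of $L$.

\section{Evaluation at characters}\label{sect:evaluation}

\subsection{Setup}

The base change of $\TT$ along a character $\eta$ of $G$ is $T(\eta^{-1})$. We enlarge $L$ as needed so that it contains the values of $\eta$.

\begin{theorem}\label{thm:main}
Let $T$ be a stable $\cO$-lattice in a crystalline representation $V$ of $G_{\Qp}$. There is a unique isomorphism
\[ \eps_{\Lambda,\xi}(T):\widetilde\Lambda\otimes\Delta(\TT)\xrightarrow{\ \sim\ }\widetilde\Lambda\otimes\Det\TT \]
whose specialization at every de Rham character $\eta$ of $G$ is $\eps_{L,\xi}(V(\eta^{-1}))$.
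\end{theorem}

Uniqueness holds because an element of $\widetilde\Lambda$ is determined by its values at the characters of finite order. We shall show that the isomorphism of Definition \ref{def:eps} has the required specializations.

Call $\eta=\lambda\chi^j\eta_0$ \emph{generic} if no eigenvalue of $\vp$ on $\Dcris(V(\lambda^{-1}))$ lies in $p^{\ZZ}$. In that case $V(\eta^{-1})$ is non-exceptional.

\subsection{The generic characters}

We begin with a generic character $\eta=\chi^j\eta_0$ of $\Gamma$, of conductor $n$, and put $W=V(\eta^{-1})$. In the following three lemmas we assume that $j\ge0$. With $\tau$ as in \eqref{eq:gauss}, we have $\DdR(W)=\tau^{-1}t^j\Dcris(V)$. The space $\Dcris(W)$ is the same if $n=0$, and is zero otherwise. The ideal of $\eta$ in $\cH$ is generated by
\[ s=\frac{\gamma_W-1}{\log\chi(\gamma)},\qquad \gamma_W=\eta(\gamma)^{-1}\gamma . \]

The operator $\vp-1$ is bijective on $\cD$. Indeed, it is bijective on $\cD/\pi^l\cD=\bigoplus_{k<l}t^k\Dcris(V)$ because $\eta$ is generic. For large $l$ the series $\sum_k\vp^k$ converges on $\pi^l\cD$, since $\vp^k(\pi)/p^k$ tends to $t$. Hence $\vp-1$ is an isomorphism $\cD^{\psi=1}\to\cD^{\psi=0}$. For $v\in\Dcris(V)$ define $z(v)\in\cD^{\psi=1}$ by
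\[ (\vp-1)z(v)=(1+\pi)^{-1}v . \]
Then $z(v_1),\dots,z(v_d)$ is an $\cH$-basis of $\cD^{\psi=1}$. For $k\ge\max(n,1)$ consider the map
\[ \kappa:\cD^{\psi=1}/s\cD^{\psi=1}\to\DdR(W),\qquad z\mapsto(1-p^{-1})\,\Pi(\iota_kz). \]

\begin{lemma}\label{lem:kappa}
We have
\[ \kappa(z(v))=\frac{(-1)^{j+1}}{j!}\,\Phi(t^jv),\qquad
\Phi=\begin{cases}(1-\vp)^{-1}(1-p^{-1}\vp^{-1})&\text{if $n=0$,}\\ \tau^{-1}\vp^{-n}&\text{if $n\ge1$,}\end{cases} \]
where $\vp$ acts on $t^j\Dcris(V)$. In particular $\kappa$ is an isomorphism, independent of $k$.
\end{lemma}

\begin{proof}
Put $z=z(v)$. Since $\iota_0\vp=\vp\iota_0$ and $\iota_i\vp=\iota_{i-1}$ for $i\ge1$, the equation defining $z$ gives
\[ (\vp-1)\iota_0z=e^{-t}v,\qquad \iota_{i-1}z-\iota_iz=\xi_i^{-1}e^{-t/p^i}\vp^{-i}v . \]
So the component of $\iota_kz$ in $t^j\QQ_{p,k}\otimes\Dcris(V)$ is
\[ \frac{(-1)^{j+1}}{j!}\Big((1-\vp)^{-1}+\sum_{i=1}^k\xi_i^{-1}\vp^{-i}\Big)(t^jv). \]
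We obtain $\kappa(z)$ by applying $p^{-k}\sum_{g\in\Gamma/\Gamma_k}\eta_0(g)^{-1}g$ to the coefficients $1,\xi_1^{-1},\dots,\xi_k^{-1}$. If $n\ge1$, this sends $\xi_n^{-1}$ to $\tau^{-1}$ and the others to $0$. If $n=0$, it sends them to $1-p^{-1},-p^{-1},0,\dots,0$, and
\[ (1-p^{-1})(1-\vp)^{-1}-p^{-1}\vp^{-1}=(1-\vp)^{-1}(1-p^{-1}\vp^{-1}).\qedhere \]
\end{proof}

In both cases, \eqref{eq:gauss} and the definition of $E(W)$ give
\begin{equation}\label{eq:detPhi}
\det\Phi=\big(E(W)\,\eps(W,\xi)\big)^{-1}.
\end{equation}
Recall from Lemma \ref{lem:psi} that $\DD(V)^{\psi=1}\subset\cD^{\psi=1}$.

\begin{lemma}\label{lem:exp}
Let $y\in\DD(V)^{\psi=1}$. Then $\exp^*(\pr_\eta y)=\kappa(y)$. If $y=sz$ with $z\in\cD^{\psi=1}$, then $\pr_\eta y=\exp(\kappa(z))$.
\end{lemma}

\begin{proof}
The first formula is Theorem \ref{thm:herr}(a). For the second, note that $\gamma_W-1$ is injective on $\Drig(W)[1/t]^{\psi=0}$, by Theorem \ref{thm:herr} for the Tate twists of $W$. The formula for $\pr_\eta$ therefore becomes
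\[ \pr_\eta y=(1-p^{-1})\big[(\gamma_W-1)z,\ (\vp-1)z\big]. \]
As $y\in\Drig(W)$, the element $\iota_kz$ is fixed by $\gamma_W$ modulo $\Fil^0$, for $k\gg0$. The operator $\gamma_W-1$ is bijective on $\ker\Pi$ and on $\ker\Pi\cap\Fil^0$, as one sees coefficient by coefficient, and $\Pi$ preserves $\Fil^0$. Hence $\iota_kz\equiv\Pi(\iota_kz)\bmod\Fil^0$. The right side is independent of $k$, so Theorem \ref{thm:herr}(b) applies.
\end{proof}

\begin{lemma}\label{lem:gamma}
With $r=\dim t(W)=r_j$, we have
\[ \Big(\frac{(-1)^{j+1}}{j!}\Big)^d\ell\equiv(-1)^{d-r}\,\Gamma_L(W)^{-1}s^r\pmod{s^{r+1}}. \]
\end{lemma}

\begin{proof}
We have $\nabla\equiv j+s\bmod s^2$. So the leading term of $\frac{(-1)^{j+1}}{j!}\prod_{k=0}^{n_i-1}(k-\nabla)$ is
\[ (n_i-j-1)!\,s=\Gamma^*(n_i-j)\,s\quad\text{if $n_i>j$},\qquad -\frac{(-1)^{n_i-j}}{(j-n_i)!}=-\Gamma^*(n_i-j)\quad\text{if $n_i\le j$}. \]
The $n_i-j$ are the Hodge--Tate weights of $W$, and we multiply over $i$.
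\end{proof}

\begin{proposition}\label{prop:cyclo}
Let $\eta=\chi^j\eta_0$ be generic, with $j\in\ZZ$. Let $y_1,\dots,y_d\in\DD(V)^{\psi=1}$ be such that the $x_i=\pr_\eta y_i$ form an adapted basis of $H^1(\Qp,W)$. Suppose that
\[ (\vp-1)y_1\wedge\dots\wedge(\vp-1)y_d=\mu\,\omega, \]
with $\mu$ in the local ring of $\cH$ at $\eta$. Then $\eps_{L,\xi}(W)(x_1\wedge\dots\wedge x_d)=\mu(\eta)\,w$.
\end{proposition}

\begin{proof}
Replace $(V,\eta,v_i)$ by $(V(1),\eta\chi,t^{-1}v_i)$, and twist $\mu$ accordingly. This changes neither $W$, nor the $y_i$, nor the vectors $t^{n_i}v_i$ from which $\omega$ and $w$ are formed. So we may assume that $j\ge0$.

For $i\le r$ we have $\kappa(y_i)=\exp^*(x_i)=0$, so $y_i=sz_i$ with $z_i\in\cD^{\psi=1}$. For $i>r$ put $z_i=y_i$. By Lemma \ref{lem:exp} we may take $a_i=\kappa(z_i)$ in \eqref{eq:theta}, for all $i$. By \eqref{eq:omega} the hypothesis says that
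\[ s^r\,z_1\wedge\dots\wedge z_d=\mu\,\ell\ z(v_1)\wedge\dots\wedge z(v_d). \]
Divide by $s^r$, reduce modulo $s$ and apply $\kappa$. Lemmas \ref{lem:kappa} and \ref{lem:gamma} give
\[ a_1\wedge\dots\wedge a_d=\mu(\eta)\,(-1)^{d-r}\,\Gamma_L(W)^{-1}\det(\Phi)\,t^{jd}\,v_1\wedge\dots\wedge v_d . \]
Multiply by $(-1)^{d-r}E(W)\Gamma_L(W)\eps(W,\xi)\,t^{m-jd}$. By \eqref{eq:theta} the left side becomes $\eps_{L,\xi}(W)(x_1\wedge\dots\wedge x_d)$. By \eqref{eq:detPhi} the right side becomes $\mu(\eta)w$.
\end{proof}

\begin{corollary}\label{cor:generic}
At each generic character $\eta=\lambda\chi^j\eta_0$ of $G$, the isomorphism of Definition \ref{def:eps} specializes to $\eps_{L,\xi}(W)$, where $W=V(\eta^{-1})$.
\end{corollary}

\begin{proof}
Let $\mathfrak p$ be the kernel of $\eta$ on $\Lambda$. Since $R\Gamma(\Qp,W)$ is concentrated in degree $1$, so is $R\Gamma(\Qp,\TT)_{\mathfrak p}$, and $H^1(\Qp,\TT)_{\mathfrak p}$ is free with fibre $H^1(\Qp,W)$. Lift an adapted basis $(x_i)$ to elements $\mathbf y_i\in H^1(\Qp,\TT)[1/p]$. Write $\bigwedge_i\mathbf y_i=\mu\,\mathbf z$ with $\mu\in\Lambda_{\mathfrak p}$. The specialization of $\eps_{\Lambda,\xi}(T)$ then sends $\bigwedge_ix_i$ to $\mu(\eta)\lambda(\Omega)^dw$.

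By the definition of $\mathbf z$ we have $\bigwedge_i(\vp_A-1)\mathbf y_i=\mu\,\omega$ in $(\bigwedge^dP_A)_{\mathfrak p}$. Base change along $\lambda:A\to\cO$ turns $N_A$ into the Wach module of $T(\lambda^{-1})$. It turns this identity into the hypothesis of Proposition \ref{prop:cyclo} for $V(\lambda^{-1})$, the character $\chi^j\eta_0$ and the basis $(\lambda(\Omega)v_i)$. So $\eps_{L,\xi}(W)$ also sends $\bigwedge_ix_i$ to $\mu(\eta)\lambda(\Omega)^dw$.
\end{proof}

\subsection{The remaining characters}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta$ be any de Rham character of $G$, and let $W=V(\eta^{-1})$. The base change of $\TT$ along $\eta\nu:\Lambda\to B$ is $\WW$. So the base change of $\eps_{\Lambda,\xi}(T)$ differs from the isomorphism of Proposition \ref{prop:analytic} by a unit $f\in\widetilde B$.

Passing from $\eta$ to $\eta\nu_a$ multiplies the Frobenius eigenvalues by the unit $1+a$. Hence $\eta\nu_a$ is generic for all but at most $d$ elements $a$ of the maximal ideal of $\cO$. For these $f(a)=1$, by Corollary \ref{cor:generic}. Thus $f=1$, and the fibre at $a=0$ gives the theorem for $\eta$.
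\end{proof}

\section{More general modules}\label{sect:general}

\subsection{Base change}

Let $R$ be an $\cO$-algebra, not necessarily commutative, of one of the two types in \cite[\S1.4]{FK}. That is, either $R=\varprojlim R/I^n$ for a two-sided ideal $I$ with every $R/I^n$ finite of $p$-power order, or $R$ is a matrix algebra over a finite extension of $\Qp$. Let $Y$ be a finitely generated projective $R$-module with a continuous linear action of $G$. It is an $(R,\Lambda)$-bimodule, and we put
\[ M=Y\otimes_\Lambda\TT=Y\otimes_\cO T,\qquad \eps_{R,\xi}(M)=Y\otimes_\Lambda\eps_{\Lambda,\xi}(T). \]

The group $\operatorname{Aut}_R(Y)$ has an open pro-$p$ subgroup, so any continuous action of $\Gal(\Qp^{\mathrm{ab}}/\Qp)$ on $Y$ factors through $G$ for a suitable $F$. By the uniqueness in Theorem \ref{thm:main}, the choice of $F$ does not matter.

\subsection{Properties of the epsilon-isomorphism}

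For $g\in G_{\Qp}$, let $[M,g]\in K_1(R)$ be the class of its action on $M$. The numbering below is that of \cite[Conjecture 3.4.3]{FK} and \cite[\S4.6]{LVZ}.

\begin{theorem}\label{thm:general}
The isomorphisms $\eps_{R,\xi}(M)$ have the following properties.
\begin{enumerate}[(i)]
\item They are multiplicative in short exact sequences of modules $Y$, and in short exact sequences of crystalline lattices $T$.
\item They commute with base change in $R$.
\item If $g$ lies in the inertia group, then $\eps_{R,g\xi}(M)=[M,g]\,\eps_{R,\xi}(M)$.
\item Let $\sigma_p$ be an arithmetic Frobenius fixing $\mu_{p^\infty}$. Then $\eps_{R,\xi}(M)$ is the product of an isomorphism over $R$ and an element $x\in K_1(\widetilde R)$ with $\vp(x)=[M,\sigma_p]^{-1}x$.
\item If $R$ is a finite extension $L'$ of $L$ or its ring of integers, and $M[1/p]$ is de Rham, then $\eps_{R,\xi}(M)$ induces $\eps_{L',\xi}(M[1/p])$.
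\item Local duality identifies the product of $\eps_{R,\xi}(M)$ and the dual of $\eps_{R^{\mathrm{op}},\xi^{-1}}(M^*(1))$ with the determinant of $\xi:M(-1)\to M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Property (ii) and multiplicativity in $Y$ hold by construction. For the other assertions, except (v), it is therefore enough to take $M=\TT$. Property (iv) then says that $\sigma_p$, acting on both factors of $\widetilde\Lambda\otimes\Det\TT$, fixes $\Omega^dw$; this is clear from the definitions of $\Omega$ and $w$.

Multiplicativity in $T$, (iii) and (vi) each assert that a unit of $\widetilde\Lambda$ is $1$. This can be checked at characters of finite order, where Theorem \ref{thm:main} reduces it to the same property of $\eps_{L,\xi}(W)$. Multiplicativity is Corollary \ref{cor:mult}. For (iii), replacing $\xi$ by $g\xi$ multiplies $\eps(W,\xi)t^{m(W)}$ by $\det(g\mid W)$ and leaves the other factors unchanged. For (vi) it is \cite[Proposition 3.3.8]{FK}.

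For (v) we may assume that $V\ne0$. Then $Y[1/p]$ is a direct summand of $M[1/p]\otimes V^*$, so it is de Rham. Being Hodge--Tate, it is a sum of powers of $\chi$ on an open subgroup of $\Gamma$, and hence it is potentially crystalline. After enlarging $L'$ it is a successive extension of de Rham characters of $G$. Property (i) and Corollary \ref{cor:mult} reduce (v) to Theorem \ref{thm:main}.
\end{proof}

\end{document}
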